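\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\nn}{\{0,1\}^n}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\ppoly}{\mathrm{P/poly}}
\newcommand{\fppoly}{\mathrm{FP/poly}}
\newcommand{\ddp}{\mathrm{DD}_P}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\out}{\mathrm{end}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\unit}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{myclm}{Claim}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem*{rems*}{Remarks}

\begin{document}

\title{The number of rounds in the KPT interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a proof system closed under resolution lacks feasible interpolation, then KPT interpolation
fails for it even with $m-1$ rounds, where $m$ is the number of disjuncts and may be polynomially
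large. This bound is optimal. For strong proof systems the same hypothesis rules out
$N^{1-\epsilon}$ rounds for proofs of size $N$ whenever it is witnessed by a disjoint NP pair, and
we show unconditionally that for non-uniform Students a constant number of rounds is no better than one.
\end{abstract}

\maketitle

Call a propositional formula
\begin{equation}\label{split}
A_1(x,y_1) \vee \dots \vee A_m(x,y_m)
\end{equation}
a {\bf split disjunction} if $x, y_1, \dots, y_m$ are pairwise disjoint tuples of atoms.
If (\ref{split}) is a tautology, then every assignment $a$ to $x$ has a {\bf solution}: an index
$i \in [m]$ such that $A_i(a,y_i)$ is a tautology. A proof system $P$ has {\bf feasible interpolation} if,
for $m=2$, a solution can always be computed from $a$ by a circuit of size polynomial in the size of a
$P$-proof of (\ref{split}). Resolution has this property, while strong systems lack it under
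cryptographic assumptions, cf.~\cite[Chpts.17--18]{prf}.

Disjunctions with large $m$ come from translating arithmetical statements in which a sharply bounded
existential quantifier precedes a universal one. An example is the statement that a string is outside
the range of an $\np \cap \conp$ generator~\cite{Kra-nwg}. When such a statement is provable in a
universal theory of p-time functions, the KPT theorem~\cite{KPT} finds a solution by a
Student-Teacher computation~\cite{KPS}. Pich and Santhanam~\cite{PS} considered the possibility that
propositional proofs yield such computations as well. We shall use their notion with the number of
rounds as a parameter.

\begin{defi*}[after \cite{PS}]
A $k$-round {\bf Student} for (\ref{split}) is a sequence of circuits $f_1, \dots, f_k$, and his size is
their total size. In round $t$ on input $a$ he proposes the index $i_t = f_t(a,b_1,\dots,b_{t-1})$.
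If $i_t$ is a solution he succeeds and the game ends. Otherwise {\bf Teacher} returns some $b_t$ for
which $A_{i_t}(a,b_t)$ is false. Student {\bf solves} (\ref{split}) if he succeeds for every $a$ and every
Teacher.

A proof system $P$ has {\bf non-uniform KPT interpolation with $k(m)$ rounds} if every split disjunction
with $m \geq 2$ disjuncts and a $P$-proof $\pi$ is solved by a $k(m)$-round Student of size $|\pi|^{O(1)}$.
It has {\bf KPT interpolation} if, moreover, $k$ is a constant and the $f_t$ are fixed p-time functions
that get $\pi$ as an extra input.
\end{defi*}

Student can always try all $m$ indices, so the question is how many rounds the proof lets him save.
Kraj\'{\i}\v{c}ek~\cite{Kra-lim} showed that he cannot get down to a constant, provided that $P$ contains
$\mathrm{LK}_{3/2}$ and has p-size proofs of the disjointness of two NP sets that p-size circuits cannot
distinguish on average with a non-negligible advantage. The disjunctions used there express
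induction. Binary search solves them in $O(\log m)$ rounds, so they cannot give a larger lower bound.

The question reappeared in~\cite{Kra-gen} as one about the search problem $\ddp$: given a $P$-proof of a
disjunction of formulas no two of which share an atom, find a disjunct that is a tautology.
A system is called {\bf strong} if it is EF with the substitution instances of a p-time set of
tautologies as extra axioms. The class $\ST[F,k(N)]$ consists of the problems that a Student computing in $F$
solves in $k(N)$ rounds on inputs of length $N$. Hypothesis (ST) of~\cite{Kra-gen} says that
$\ddp \notin \ST[\mathrm{FP},O(1)]$ for some strong $P$. The two sufficient conditions for it recorded there
are the existence of a strong one-way permutation (via~\cite{Kra-lim}) and hypothesis (K)
of~\cite{k4}. We know of no earlier lower bound for this problem beyond a constant number of rounds.
The round hierarchies of~\cite{KPS} and of Je\v{z}il and Tsintsilidas~\cite{JT} need only
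$\np \not\subseteq \ppoly$, but they are statements about the class of all total $\Sigma^p_2$ search problems
and not about interpolation.

\bigskip

We show that unless $P$ has ordinary feasible interpolation, Student cannot save even one round.
In Theorem~\ref{main} and Corollary~\ref{cor} all disjuncts are DNFs, and a proof of a disjunction is
identified with a refutation of the set of clauses of its negation. The size of a proof includes the size of
the formula proved, and long disjunctions are bracketed, where it matters, as balanced trees.

The only requirement on $P$ is that its refutations can serve as lemmas in resolution. Call a clause $C$ a
{\em $\lambda$-lemma} for a CNF $\Gamma$ if there is a CNF $\Gamma'$ that has, up to a renaming of atoms,
a $P$-refutation of size at most $\lambda$, and for each $D \in \Gamma'$ the clause $C \vee D$ is a weakening of a
clause of $\Gamma$. We say that $P$ is {\bf closed under resolution} if $\Gamma$ has a $P$-refutation of size
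$(\lambda + |\Gamma|)^{O(1)}$ whenever $\Gamma$ together with some $\lambda$-lemmas has a resolution
refutation of size at most $\lambda$. Resolution, $\mathrm{Res}(k)$, the fixed depth subsystems of LK, Frege systems and
all strong systems qualify: to derive a lemma, carry $C$ along the refutation of $\Gamma'$.

For a CNF $U(x,y)$ we write $U$ also for the set of all $a$ such that $U(a,y)$ is satisfiable.

\begin{thm}\label{main}
For every $P$ closed under resolution there is a constant $c$ with the following property.
Let $U_0(x,y)$ and $U_1(x,z)$ be CNFs, with only the atoms $x$ in common, whose conjunction has a
$P$-refutation of size at most $\ell$. Let $m \geq 2$ and $0 < \epsilon \le 1/2$.

Then there is a split disjunction with $m$ disjuncts and a $P$-proof of size at most $(\ell m/\epsilon)^c$
such that for every $s \geq 1$ at least one of the following holds:
\begin{enumerate}
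\item The sets $U_0$ and $U_1$ are separated by a circuit of size at most $(s \ell m/\epsilon)^c$.
\item There are a distribution on the inputs and a Teacher against which, for all $k$, every $k$-round
Student of size at most $s$ succeeds with probability at most
\[
(1+\epsilon)\,\frac{k}{m}\ .
\]
\end{enumerate}
\end{thm}

Blind guessing succeeds with probability at least $k/m$, so this estimate is tight. For $\epsilon = 1/m$ and
$k = m-1$ it equals $1 - m^{-2}$, which leads to the exact number of rounds.

\begin{cor}\label{cor}
Let $P$ be closed under resolution.
\begin{enumerate}
\item Assume that $P$ has p-size proofs of the disjointness of two NP sets that no set in $\ppoly$ separates.
Then for every polynomially bounded $m(n) \geq 2$ there is a sequence of split disjunctions with $m(n)$ disjuncts
and $P$-proofs of size $n^{O(1)}$ that Students of size $n^{O(1)}$ cannot solve in $m(n)-1$ rounds.
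In particular, $P$ does not have KPT interpolation.

\item There is $\gamma > 0$ such that the following are equivalent:
\begin{enumerate}
\item $P$ has feasible interpolation;
\item $P$ has non-uniform KPT interpolation with $\lceil m/2 \rceil$ rounds;
\item $P$ has non-uniform KPT interpolation with $m-1$ rounds for those proofs $\pi$ for which
$m \geq |\pi|^\gamma$.
\end{enumerate}
\end{enumerate}
\end{cor}

The classes $\ST[F,k(N)]$ measure rounds against the length of the whole input. For strong systems we get
the optimal exponent in this measure too.

\begin{thm}\label{length}
Let $P$ be a strong proof system with p-size proofs of the disjointness of two NP sets that no set in
$\ppoly$ separates. Then $\ddp \notin \ST[\fppoly, N^{1-\epsilon}]$ for every $0 < \epsilon < 1$.
\end{thm}

For a constant number of rounds the hard pair can be dispensed with. The next theorem replaces it by a
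condition that is necessary as well as sufficient for the lower bound against non-uniform Students.

\begin{thm}\label{collapse}
Let $P$ be a strong proof system.
\begin{enumerate}
\item If $P$ has non-uniform KPT interpolation with a constant number of rounds, then it has it with one round.
\item $\ddp \in \ST[\fppoly,O(1)]$ if and only if $\ddp$ is solved by p-size circuits with no Teacher.
\end{enumerate}
\end{thm}

\begin{rems*}
\hfill
\begin{enumerate}
\item Corollary~\ref{cor}(1) contains the theorem of~\cite{Kra-lim}. The hardness assumed there implies
ours. A system containing $\mathrm{LK}_{3/2}$ is closed under resolution once renamed
$P$-proofs may be continued by $\mathrm{LK}_{3/2}$ inferences, and Claim~1 of~\cite{Kra-lim} uses that too.
The passage from average-case to worst-case hardness of a pair is by itself a standard use of the minimax
theorem, as in~\cite{Imp}. The main gain is in the number of rounds.

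\item The corollary applies just above resolution. Atserias and Bonet~\cite{AB} gave p-size
$\mathrm{Res}(2)$ proofs of the reflection principle for resolution, i.e.\ of the disjointness of its canonical
NP pair. Hence for $\mathrm{Res}(2)$ no round can be saved unless that pair is separable in $\ppoly$.

\item The disjointness of any NP pair can be added to EF as a p-time set of axioms. So (ST) holds, with
non-uniform Students and $N^{1-\epsilon}$ rounds, if some disjoint NP pair is not separable in $\ppoly$, for
example if $\np \cap \conp \not\subseteq \ppoly$. The main theorem of~\cite{Kra-gen} derives $\np \neq \conp$
from (ST) and a model-theoretic assumption. There (ST) can now be replaced by $\np \not\subseteq \ppoly$,
because this together with $\np = \conp$ implies (ST).

\item We treat a string from $U_b$ as a commitment to the bit $b$, which Teacher opens by showing a witness.
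Student chooses adaptively what gets opened. In cryptography this is the selective opening
problem~\cite{DNRS}. Ordinary security does not suffice for it in general~\cite{HRW}, but it does for
independent messages (see~\cite{FHKP}), and this is why the bits in the proof of Theorem~\ref{main} are
independent. The network used there is in the spirit of Chaum's mixes~\cite{Cha}.
Theorem~\ref{length} uses Tseitin's formulas~\cite{Tse} and the familiar device of moving the violated
vertex along a path, as in~\cite{GP,GJW}. Playing several instances at once and answering for Teacher from
advice, as we do for Theorem~\ref{collapse}, goes back to~\cite{KPT}. A hybrid argument with witnesses as
advice is used already in~\cite{Kra-lim}.
\end{enumerate}
\end{rems*}

\bigskip
\noindent
{\bf Two tools} precede the proofs. The first turns worst-case hardness into indistinguishable
distributions. We state it for any number of sets because Theorem~\ref{collapse} needs that.

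\begin{myclm}\label{minimax}
Let $X_1, \dots, X_r \subseteq \nn$, where $r \geq 2$, and let $S \geq n \geq 1$ and $0 < \delta < 1$.
At least one of the following holds:
\begin{enumerate}
\item[(a)] Some circuit of size $(Sr/\delta)^{O(1)}$ computes from every $a \in \nn$ an index $i$ such that
$a \notin X_i$.
\item[(b)] There are distributions $\bD_i$ on the sets $X_i$ such that
\[
|\Prob_{a \sim \bD_i}[C(a)=1] - \Prob_{a \sim \bD_j}[C(a)=1]| \le \delta
\]
for all $i,j$ and all circuits $C$ of size at most $S$.
\end{enumerate}
\end{myclm}

\noindent
If some $X_i$ is empty, then (a) is trivial. Otherwise consider the finite zero-sum game in which the first player
picks $(a_1,\dots,a_r) \in \prod_i X_i$, the second picks a triple $(C,i,j)$ with $C$ of size at most $S$, and the
first pays $C(a_i)-C(a_j)$ to the second. If the value of the game is at most $\delta$, the marginals of an
optimal mixed strategy of the first player satisfy (b).

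If not, the minimax theorem gives the second player a mixed strategy earning more than $\delta$ against every tuple.
Draw $T = \lceil 2rn/\delta^2 \rceil$ independent triples $(C_t,i_t,j_t)$ from it. By Hoeffding's inequality
their total gain against a fixed tuple is non-positive with probability at most $e^{-T\delta^2/2} < 2^{-rn}$.
We may therefore fix triples whose total gain is positive against all tuples. Put
\[
g_i(a) := \sum_{t:\, i_t = i} C_t(a) - \sum_{t:\, j_t = i} C_t(a)
\qquad\mbox{and}\qquad
\theta_i := \min_{a \in X_i} g_i(a)\ .
\]
The total gain against $(a_1,\dots,a_r)$ is $\sum_i g_i(a_i)$, so $\sum_i \theta_i > 0$. On the other hand,
$\sum_i g_i(a) = 0$ for every single $a \in \nn$. Hence $g_i(a) < \theta_i$ for some $i$, and then
$a \notin X_i$. A circuit with the integers $\theta_i$ built in can output the first such $i$, which gives (a).

\bigskip

The second tool concerns the following set-up, common to Theorems~\ref{main} and~\ref{length}.
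We have disjoint sets $U_0, U_1 \subseteq \nn$ defined by CNFs, and a split disjunction of size $M \geq n$ whose
shared atoms form $L$ blocks $x_1,\dots,x_L$ of $n$ atoms each. Students have size at most $s$.
Apply Claim~\ref{minimax} to $U_0,U_1$ with some $\delta$ and with $S := (sM)^{c_0}$, where $c_0$ is a large enough
absolute constant. In case (a) the two sets are separated by a circuit of size $(sM/\delta)^{O(1)}$.
Assume case (b), with distributions $\bD_0,\bD_1$, and fix one witness for each element of $U_0 \cup U_1$.

For a word $w \in \bits^L$ let $G(w)$ be the game on the random input $(a_1,\dots,a_L)$, where the
$a_e \sim \bD_{w_e}$ are independent. Note that the input determines $w$. For the words we use, the solution
will be unique and will depend only on $w$. Teacher will refute each other index $i$ according to a
{\em template} depending only on $w$ and $i$. The template lists some blocks $e$, said to be {\em opened},
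says where in the answer to put the fixed witnesses for these $a_e$, and prescribes all the remaining bits.

\begin{myclm}\label{hybrid}
Let $w$ and $w'$ differ exactly on the set of blocks $\Delta$, and let $Z \subseteq [m]$ contain the solutions for
both. Assume that for each $i \notin Z$ the templates for $w$ and $w'$ are equal and open no block from $\Delta$.
Record the round in which Student first proposes an element of $Z$, together with that element (the record is empty
if he never does). Then the probabilities in $G(w)$ and in $G(w')$ of any event determined by the record differ by
at most $|\Delta|\delta$.
\end{myclm}

\noindent
The strings $a_e$ with $e \notin \Delta$ have the same distribution in both games, so fix them. Teacher's answers to all
$i \notin Z$ become constants, the same in both games, and the record depends on no other answers. The event is thus
decided in both games by one circuit of size $(sM)^{O(1)} \le S$ with inputs $a_e$, $e \in \Delta$.
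Change the distributions of these inputs from $\bD_{w_e}$ to $\bD_{w'_e}$ one at a time. For any values of
the other inputs, one change moves the acceptance probability by at most $\delta$, by (b). The claim follows.

\bigskip
\noindent
{\bf Proof of Theorem~\ref{main}.}
Let $n$ be the length of $x$. We may assume $1 \le n \le \ell$. Put
\[
L := m^2 \lceil \ln (2m/\epsilon) \rceil \qquad\mbox{and}\qquad \delta := \epsilon/(2m)\ .
\]
A {\em network} is a sequence of $L$ two-element sets $I_1,\dots,I_L \subseteq [m]$, called {\em switches}.
Let $\sigma_{t,0}$ be the identity on $[m]$ and let $\sigma_{t,1}$ exchange the two elements of $I_t$.
A word $w \in \bits^L$ determines $m$ {\em tracks}, namely the sequences $(p_0,\dots,p_L)$ with
$p_t = \sigma_{t,w_t}(p_{t-1})$. At any time they occupy distinct positions. A track {\em uses} switch $t$ if
$p_{t-1} \in I_t$, or equivalently $p_t \in I_t$. Each switch is used by exactly two tracks, and we say that they
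{\em meet} there.

The {\em main track} is the one starting at $1$, and $\out(w)$ denotes its last position. Student's task will be to find
$\out(w)$, and Teacher will refute a wrong guess $j$ by exhibiting the track that ends at $j$.

Call a pair $(w,j)$ with $j \neq \out(w)$ {\em good} if the track ending at $j$ meets the main track, and
{\em bad} otherwise. Suppose the switches are chosen uniformly and independently, and fix $w$ and two starting
positions. Whatever $I_1,\dots,I_{t-1}$ are, the two tracks meet at switch $t$ with probability
$1/\binom{m}{2} \geq m^{-2}$. The expected number of bad pairs is therefore at most
$2^L m e^{-L/m^2} \le 2^L \epsilon/2$. Fix a network with at most $2^L\epsilon/2$ bad pairs.

\medskip

For $j \in [m]$ define a CNF $B_j$ saying that a track ending at $j$ does not start at $1$. Besides the shared
blocks $x_1,\dots,x_L$ it has private atoms $r^j_{t,p}$ (the track is at position $p$ at time $t$), atoms $u^j_{t,b}$
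(it uses switch $t$, which is set to $b$) and tuples $y^j_{t,b}$ for witnesses. Its clauses are the following, for all
$1 \le t \le L$ and $b \in \bits$:
\begin{align}
& r^j_{L,j} \quad\mbox{and}\quad \neg r^j_{0,1}, \label{c1}\\
& \neg r^j_{t,p} \vee r^j_{t-1,p} && \mbox{for } p \notin I_t, \label{c2}\\
& \neg r^j_{t,p} \vee u^j_{t,0} \vee u^j_{t,1} && \mbox{for } p \in I_t, \label{c3}\\
& \neg r^j_{t,p} \vee \neg u^j_{t,b} \vee r^j_{t-1,\sigma_{t,b}(p)} && \mbox{for } p \in I_t, \label{c4}\\
& \neg u^j_{t,b} \vee D && \mbox{for each clause } D \mbox{ of } U_b(x_t,y^j_{t,b}). \label{c5}
\end{align}
Our split disjunction is $\neg B_1 \vee \dots \vee \neg B_m$. It has size $M = (\ell m/\epsilon)^{O(1)}$ and does not
depend on $s$.

\begin{myclm}\label{short}
The clauses of $B_1, \dots, B_m$ have a $P$-refutation of size $(\ell m/\epsilon)^{O(1)}$.
\end{myclm}

\noindent
By (\ref{c5}), for all $i,j$ and $t$ the clause
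\begin{equation}\label{lemma}
\neg u^i_{t,0} \vee \neg u^j_{t,1}
\end{equation}
is an $\ell$-lemma, with $\Gamma' = U_0(x_t,y^i_{t,0}) \wedge U_1(x_t,y^j_{t,1})$. It is thus enough to find a short
resolution refutation that uses these clauses. We derive, for $t = L, L-1, \dots, 0$ and all $p \in [m]$, the clause
\[
R_{t,p} := \bigvee_j r^j_{t,p}\ .
\]
The clause $R_{L,p}$ is a weakening of $r^p_{L,p}$. For $p \notin I_t$ we get $R_{t-1,p}$ from $R_{t,p}$ and (\ref{c2}).
Now let $I_t = \{p,q\}$. From (\ref{c3}) and (\ref{c4}) we get, for every $j$,
\[
\neg r^j_{t,p} \vee u^j_{t,1} \vee r^j_{t-1,p}
\qquad\mbox{and}\qquad
\neg r^j_{t,q} \vee u^j_{t,0} \vee r^j_{t-1,p}\ .
\]
Resolving these with $R_{t,p}$ and $R_{t,q}$, respectively, gives
\[
R_{t-1,p} \vee \bigvee_j u^j_{t,1}
\qquad\mbox{and}\qquad
R_{t-1,p} \vee \bigvee_i u^i_{t,0}\ .
\]
The first of these and (\ref{lemma}) yield $R_{t-1,p} \vee \neg u^i_{t,0}$ for each $i$, and then the second yields
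$R_{t-1,p}$. The clause $R_{t-1,q}$ is obtained symmetrically. Finally, $R_{0,1}$ contradicts the unit clauses
$\neg r^j_{0,1}$. The refutation has $O(Lm^2)$ steps, which proves the claim.

\bigskip

Apply the set-up preceding Claim~\ref{hybrid}. Case (a) gives the first alternative of the theorem, so assume case
(b). In $G(w)$ Teacher answers a proposal $j \neq \out(w)$ using the track that ends at $j$. She makes
$r^j_{t,p}$ true iff this track is at $p$ at time $t$, and she makes $u^j_{t,b}$ true iff it uses switch $t$ and $b = w_t$.
She assigns the witness for $a_t$ to $y^j_{t,b}$ if $u^j_{t,b}$ is true, and zeros otherwise. The track does not
start at $1$, so this satisfies $B_j$. By Claim~\ref{short} some solution exists, and hence $\out(w)$ is the unique one.
The template depends only on the track and opens only the switches that the track uses.

The distribution in the second alternative is that of the input of $G(w)$ for a uniformly random $w \in \bits^L$.
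Take a $k$-round Student of size at most $s$. We may assume $k < m$. Let $\tau$ be the round in which he
succeeds, with $\tau = \infty$ if he does not.

\begin{myclm}\label{step}
For $1 \le t \le k$ we have $(m-t)\,\Prob[\tau = t] \le \Prob[\tau > t] + \epsilon$.
\end{myclm}

\noindent
Given a good pair $(w,j)$, let $e$ be the first switch at which the track ending at $j$ meets the main track.
Let $w'$ be $w$ with bit $e$ flipped, and put $j' := \out(w)$. The flip exchanges the parts of these two tracks
after $e$. The other $m-2$ tracks do not use $e$ and stay as they were. So $\out(w') = j$, the pair $(w',j')$ is good,
and its first meeting is again at $e$. The map $(w,j) \mapsto (w',j')$ is therefore an involution on the good pairs.
Moreover, Claim~\ref{hybrid} applies to $w$ and $w'$ with $\Delta = \{e\}$ and $Z = \{j,j'\}$.

For $i \neq j$ let $E(i,j)$ be the event that Student proposes $i$ in round $t$ and has proposed neither $i$ nor $j$
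before. Writing $\Prob_w$ for the probability in $G(w)$, Claim~\ref{hybrid} gives for every good pair
\begin{equation}\label{swap}
\Prob_w[E(\out(w),j)] \le \Prob_{w'}[E(j',\out(w'))] + \delta\ .
\end{equation}
If $\tau = t$ in $G(w)$, then $E(\out(w),j)$ holds for at least $m-t$ indices $j \neq \out(w)$, because only $t-1$
proposals came earlier. Now bound the terms of the bad pairs by $1$, and apply (\ref{swap}) and the involution to the good pairs:
\begin{align*}
(m-t)\,\Prob[\tau = t]
&\le 2^{-L} \sum_{w} \sum_{j \neq \out(w)} \Prob_w[E(\out(w),j)] \\
&\le \frac{\epsilon}{2} + m\delta + 2^{-L} \sum_{w'} \sum_{j' \neq \out(w')} \Prob_{w'}[E(j',\out(w'))]\ .
\end{align*}
For a fixed $w'$ the events in the last sum are pairwise disjoint, and each implies $\tau > t$.
As $m\delta = \epsilon/2$, the claim follows.

\bigskip

Put $\varphi_t := \Prob[\tau > t]$, so that $\varphi_0 = 1$ and $\Prob[\tau = t] = \varphi_{t-1} - \varphi_t$.
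Claim~\ref{step} can be rewritten as
\[
\varphi_t + \epsilon \ \geq\ \frac{m-t}{m-t+1}\,(\varphi_{t-1} + \epsilon)\ .
\]
Multiplying over $t = 1,\dots,k$ gives $\varphi_k + \epsilon \geq (1+\epsilon)(m-k)/m$, that is,
$1 - \varphi_k \le (1+\epsilon)k/m$. This is the second alternative.
\qed

\bigskip
\noindent
{\bf Proof of Corollary~\ref{cor}.}
Use Theorem~\ref{main} with $\epsilon = 1/m$. A Student of size $s$ who solves the disjunction in $m-1$ rounds
excludes the second alternative, and so $U_0$ and $U_1$ are separated by a circuit of size $(s\ell m^2)^c$.
This gives the lower bound in (1). KPT interpolation with $k$ rounds is refuted by taking $m = k+1$.

In (2), assume (a). Student divides the disjuncts into two groups of at most $\lceil m/2 \rceil$ each and uses
the interpolating circuit to find a group whose disjunction is a tautology for the given input. This group contains a
solution, and he tries all its members. So (b) holds. Next, (b) implies (c) because $\lceil m/2 \rceil \le m-1$.
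Finally, put $\gamma := 1/(3c)$ and assume (c). Given a refutation of $U_0 \wedge U_1$ of size $\ell \geq 2$, take
$m := \ell$. The proof provided by the theorem has size at most $\ell^{3c} = m^{1/\gamma}$. Hence (c) supplies a Student of
size $\ell^{O(1)}$, and we get a separating circuit of size $\ell^{O(1)}$. This is (a).
\qed

\bigskip
\noindent
{\bf Proof of Theorem~\ref{length}.}
Each of the formulas $B_j$ above is longer than $m$. We now need a disjunction whose whole proof has size nearly linear in
$m$. Let CNFs $U_0,U_1$ define the two NP sets on $\nn$, and let $\ell = n^{O(1)}$, with $\ell \geq n$, bound the size of a
$P$-proof of their disjointness.

Take $d \geq 2$ and $m := 2^d$, and index the disjuncts by the vertices of the cube $\bits^d$. Coordinates are
numbered $0,\dots,d-1$, addition is modulo $2$, and $\unit_i$ is the $i$-th unit vector. There is one block
$x_e$ for each edge $e$ of the cube, and $e(v,i)$ denotes the edge $\{v, v+\unit_i\}$. Let $\chi_v = 1$ if $v$ is the zero vector
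and $\chi_v = 0$ otherwise. Using private atoms $z_{v,i}$ and private tuples $y_{v,i,b}$, put
\[
B_v\ :=\ \Big(\bigoplus_{i<d} z_{v,i} \equiv \chi_v\Big) \wedge
\bigwedge_{i<d}\ \bigwedge_{b \in \bits} \big( (z_{v,i} \equiv b) \rightarrow U_b(x_{e(v,i)}, y_{v,i,b}) \big)\ ,
\]
where the parity is written as a formula with $O(d^2)$ connectives.

\begin{myclm}\label{tseitin}
The split disjunction $\bigvee_v \neg B_v$ has a $P$-proof of size $m(\ell d)^{O(1)}$.
\end{myclm}

\noindent
A {\em box} of level $j \le d$ is a subcube whose free coordinates are exactly $0,\dots,j-1$. Boxes of level $0$ are
identified with vertices. A box $Q$ of level $j+1$ is the union of two boxes $Q'$ and $Q'' = Q' + \unit_j$ of level $j$.
There are fewer than $2m$ boxes. Introduce extension atoms
\[
h_v \equiv B_v, \qquad h_Q \equiv h_{Q'} \wedge h_{Q''}, \qquad z_{Q,i} \equiv z_{Q',i} \oplus z_{Q'',i}\ ,
\]
and write $h$ for the atom $h_Q$ of the whole cube. Derive $h \rightarrow \psi$ for the following formulas $\psi$:
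\begin{enumerate}
\item[(i)] all $h_Q$, going down the levels, and hence all $B_v$;
\item[(ii)] $z_{v,i} \equiv z_{v+\unit_i,i}$, using $B_v$, $B_{v+\unit_i}$ and two renamed copies of the proof of disjointness;
\item[(iii)] $\bigoplus_i z_{Q,i} \equiv \chi_Q$, going up the levels, where $\chi_Q = 1$ iff $Q$ contains the zero vector;
\item[(iv)] $z_{Q,i} \equiv z_{Q+\unit_i,i}$ for $Q$ of level at most $i$, going up the levels from (ii);
\item[(v)] $\neg z_{Q,i}$ for $Q$ of level greater than $i$, using (iv) at level $i+1$ and then going up.
\end{enumerate}
These are $O(md)$ formulas. Each follows from $O(d)$ earlier formulas and extension axioms by a derivation of size
$(\ell d)^{O(1)}$. For the whole cube (iii) and (v) contradict each other, so we obtain $\neg h$.

It remains to derive $h_Q \vee \bigvee_{v \in Q} \neg B_v$, going up the levels. The step for $Q$ takes a constant number of
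lines of size $|Q|(\ell d)^{O(1)}$, so each of the $d+1$ levels costs $m(\ell d)^{O(1)}$. The formula for the whole
cube and $\neg h$ give the claim.

\bigskip

Apply the set-up preceding Claim~\ref{hybrid} with $\delta := 1/(8d)$, and assume case (b).
A word $w$ is now a labelling of the edges by bits. It {\em violates} a vertex $v$ if the labels at $v$ do not sum to $\chi_v$.
Let $\Omega_v$ be the set of words that violate $v$ and no other vertex, and put $\Omega := \bigcup_v \Omega_v$.
The all-zero word is in $\Omega$. Flipping the label of an edge each time a fixed walk from $v$ to $v'$ traverses it maps
$\Omega_v$ bijectively onto $\Omega_{v'}$.

For $w \in \Omega_v$, Teacher refutes a proposal $u \neq v$ as follows. She sets $z_{u,i} := w_{e(u,i)}$, puts the witness
for $a_{e(u,i)}$ into $y_{u,i,b}$ for $b = w_{e(u,i)}$, and fills the remaining tuples with zeros. Thus $v$ is the unique
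solution, and the template for $u$ involves only the edges at $u$.

\begin{myclm}\label{walk}
For a uniformly random $w \in \Omega$, a $k$-round Student of size at most $s$ succeeds in $G(w)$ with probability at most
$2dk/m + 1/4$.
\end{myclm}

\noindent
Let $v_0$ be the vertex violated by $w$. Choose $\beta \in \bits^{2d-1}$ uniformly and independently of $w$, and put
\[
v_t := v_{t-1} + \beta_t \unit_{t \bmod d} \qquad (1 \le t \le 2d-1)\ .
\]
Let $w' \in \Omega_{v_{2d-1}}$ arise from $w$ by flipping along this walk (a step with $\beta_t = 0$ flips nothing).
For each fixed $\beta$ the map $w \mapsto w'$ is a permutation of $\Omega$. Hence $w'$, like $w$, is uniform and
independent of $\beta$. Put
\[
Z_0 := \{v_0,\dots,v_{d-1}\}, \qquad Z_1 := \{v_d,\dots,v_{2d-1}\}, \qquad Z := Z_0 \cup Z_1\ .
\]
The sum of $d$ or more consecutive steps of the walk is uniform in the cube and depends only on $\beta$.
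So for $t \geq d$ the vertex $v_t$ is uniform and independent of $w$ and of the play of $G(w)$. It follows that in $G(w)$ Student
proposes an element of $Z_1$ with probability at most $dk/m$. Reading the walk backwards from $v_{2d-1}$ shows in the same way that
in $G(w')$ he proposes an element of $Z_0$ with probability at most $dk/m$.

For fixed $w$ and $\beta$, the words $w$ and $w'$ differ on fewer than $2d$ edges, and both ends of each of these lie in $Z$.
Hence Claim~\ref{hybrid} applies. Averaging over $w$ and $\beta$, the probability that in $G(w)$ Student makes a proposal from $Z$ and
the first such proposal lies in $Z_0$ is at most $dk/m + 2d\delta$. If he succeeds in $G(w)$, then he proposes $v_0 \in Z$, and his
first proposal from $Z$ lies in $Z_0$ or in $Z_1$. Adding the two bounds proves the claim.

\bigskip

Assume now that $\ddp \in \ST[\fppoly,N^{1-\epsilon}]$. Substituting an input for the shared atoms in the proof from
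Claim~\ref{tseitin} gives an instance of $\ddp$ of length at most $N := m(\ell d)^{c_1}$, where the constant $c_1$ depends only on $P$.
Choose $d := \lceil (c_1+1)\epsilon^{-1} \log_2 \ell \rceil$. Then $m = n^{O(1)}$ and $m^\epsilon \geq \ell^{c_1+1}$, so
$N^{1-\epsilon} \le m/(4d)$ for all large $n$. Thus some Student of size $s = n^{O(1)}$ solves $\bigvee_v \neg B_v$ in at
most $m/(4d)$ rounds. In case (b), Claim~\ref{walk} would bound his probability of success by $3/4$. Therefore case (a) holds for all
large $n$, and the two NP sets are separated by p-size circuits. This contradicts the hypothesis.
\qed

\bigskip
\noindent
{\bf Proof of Theorem~\ref{collapse}.}
Fix the constant number of rounds $k$. Suppose we are given $P$-proofs $\pi_1,\dots,\pi_k$ of split disjunctions
$\bigvee_{i \in [m]} A^j_i(x^j,y^j_i)$, $j \in [k]$, renamed so that no two of them share an atom. The tuples $x^j$ may be empty.
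Their {\em product} is the split disjunction
\begin{equation}\label{product}
\bigvee_{v \in [m]^k}\ \bigwedge_{j \in [k]} A^j_{v_j}(x^j, y_{v,j})\ ,
\end{equation}
where all $y_{v,j}$ are new and pairwise disjoint tuples.

\begin{myclm}\label{prod}
A $P$-proof of (\ref{product}) can be constructed from $\pi_1,\dots,\pi_k$ in p-time.
\end{myclm}

\noindent
Let $K_{j,i}$ be the conjunction of the formulas $A^j_i(x^j,y_{v,j})$ over all $v$ with $v_j = i$. Using definition by cases,
write down a tuple of p-size formulas $Y_{j,i}$ whose value is the tuple $y_{v,j}$ from the first false conjunct of
$K_{j,i}$, or zeros if no conjunct is false. Going through these cases gives a p-size Frege proof of
\[
A^j_i(x^j,Y_{j,i}) \rightarrow K_{j,i}\ .
\]
The tuples $y^j_1,\dots,y^j_m$ are disjoint, so we can substitute $Y_{j,i}$ for $y^j_i$ in $\pi_j$ for all $i$ at once.
This yields a proof of $\bigvee_i K_{j,i}$ for each $j$. By distributivity we get $\bigvee_v \bigwedge_j K_{j,v_j}$, which has
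$m^k$ disjuncts, and each of them implies the corresponding disjunct of (\ref{product}). This proves the claim.

\bigskip

We treat statement (1) and the non-trivial direction of statement (2) together. In both there is a set $X \subseteq \nn$, and each
$a \in X$ determines formulas $\alpha^a_1,\dots,\alpha^a_m$, where $m \geq 2$:
\begin{itemize}
\item For (1), fix a $P$-proof $\pi$ of (\ref{split}), and put $X := \nn$ and $\alpha^a_i := A_i(a,y_i)$.
Polynomial size will mean $|\pi|^{O(1)}$.
\item For (2), let $X$ consist of the instances of $\ddp$ of length $n$ with exactly $m$ disjuncts, and let $\alpha^a_i$ be the
disjuncts of $a$. Polynomial size will mean $n^{O(1)}$. Circuits for the different $m \le n$ can be combined at the end.
\end{itemize}
In either case the hypothesis and Claim~\ref{prod} give a p-size Student for the following game. He receives
$a_1,\dots,a_k \in X$ and proposes tuples $v \in [m]^k$. Teacher refutes $v$ by falsifying the conjunction of disjoint
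copies of the formulas $\alpha^{a_j}_{v_j}$, $j \in [k]$. This Student is never refuted $k$ times in a row.

Let $X_i := \{a \in X \mid \alpha^a_i \mbox{ is not a tautology}\}$, and for each $i$ and $a \in X_i$ fix an assignment falsifying
$\alpha^a_i$. Apply Claim~\ref{minimax} to $X_1,\dots,X_m$ with $\delta := m^{-k}/3$ and with a polynomial $S$ large enough
for the circuits $C_i$ below. In case (a) we have a p-size circuit that finds a solution for every $a \in X$, as required.
It remains to exclude case (b).

Choose $w \in [m]^k$ uniformly and then $a_j \sim \bD_{w_j}$ independently, and run Student. Let $v^j$ be his proposal in round $j$.
If its $j$-th coordinate $v^j_j$ equals $w_j$, refute the proposal by putting the fixed assignment falsifying $\alpha^{a_j}_{w_j}$ into
the $j$-th conjunct and zeros elsewhere. If not, abort. Let $H_j$ be the event that the first $j$ rounds pass without an abort, so that
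$\Prob[H_0] = 1$.

Fix $j \geq 1$ and condition on the pairs $(w_t,a_t)$ for all $t \neq j$. The first $j-1$ rounds use neither $w_j$ nor any
assignment fixed for $a_j$. So for each $i$ the event ``$H_{j-1}$ holds and $v^j_j = i$'' is decided by a p-size circuit
$C_i(a_j)$ that simulates Student. The distribution of $a_j$ is the average $\bD$ of $\bD_1,\dots,\bD_m$, and by (b)
\begin{align*}
\Prob[H_j] &= \frac1m \sum_i \Prob_{a \sim \bD_i}[C_i(a) = 1] \\
&\geq \frac1m \sum_i \Prob_{a \sim \bD}[C_i(a) = 1] - \delta
\ =\ \frac1m\,\Prob[H_{j-1}] - \delta\ .
\end{align*}
By averaging, the same inequality holds without the conditioning. Hence
\[
\Prob[H_k] \ \geq\ m^{-k} - 2\delta\ >\ 0\ .
\]
So on some input Student is refuted in all $k$ rounds, a contradiction.
\qed

\bigskip

\noindent
For strong systems and non-uniform Students both ends of the scale are now characterized. A constant number of rounds is
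equivalent to interpolation without Teacher for arbitrarily many disjuncts, and any number of rounds from $\lceil m/2 \rceil$ to $m-1$
is equivalent to interpolation for two disjuncts. We do not know whether the second property implies the first.
If it does, then all bounds from $1$ to $m-1$ on the number of rounds define the same notion.

\end{document}
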